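\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Hm}{\mathcal H}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dist}{\operatorname{dist}}
\def\p{\partial}
\def\e{\epsilon}
\def\a{\alpha}
\def\wt{\widetilde}
\def\wn{\wt\nabla}

\begin{document}

\title[Removable sets for scalar curvature]{Scalar curvature and removable sets\\ for continuous metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$, $n\ge3$, be a closed manifold with Yamabe invariant $\sigma(M)\le0$. Let $g_0$ be a continuous metric of unit volume which is smooth, with scalar curvature at least $\sigma(M)$, outside a compact set $\Sigma$. Shi and Tam proved that $g_0$ is Einstein outside $\Sigma$ if $g_0\in W^{1,p}$, $p>n$, and $\Sigma$ has codimension at least two. We prove that $g_0$ is a smooth Einstein metric, after a change of smooth structure, in each of the following cases: $\dim_{\Hm}\Sigma<n-2$; $\Hm^{n-2}(\Sigma)<\infty$ and $g_0$ has modulus of continuity $o(1/|\log r|)$; $\Hm^{n-2+\a}(\Sigma)=0$ and $g_0\in C^{0,\a}$. We show by examples that the three conditions are sharp. In particular, the torus carries a continuous metric which is smooth outside a subtorus of codimension two and whose scalar curvature is nonnegative and somewhere positive. We also show that the codimension $3-\frac2n$ in recent theorems on $L^\infty$ metrics cannot be lowered.
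\end{abstract}

\maketitle

\section{introduction}\label{s-intro}

By theorems of Schoen and Yau \cite{SY} and of Gromov and Lawson \cite{GL}, the only smooth metrics of nonnegative scalar curvature on the torus $T^n$ are the flat ones. This rigidity has a counterpart on other manifolds. Let $M^n$, $n\ge3$, be closed and connected. Write $\Sc_g$ for the scalar curvature and $V(M,g)$ for the volume of a metric $g$. The {\it Yamabe invariant} is
$$
\sigma(M)=\sup_{\mathcal C}\inf_{g\in\mathcal C}V(M,g)^{\frac2n-1}\int_M\Sc_g\,dv_g,
$$
where $\mathcal C$ runs over the smooth conformal classes. If $\sigma(M)\le0$, then a smooth metric of unit volume with $\Sc_g\ge\sigma(M)$ is Einstein and has $\Sc_g=\sigma(M)$, see \cite[pp.~126--127]{Schoen}. We study how large a singular set can be allowed in this statement.

Following work of Miao \cite{Miao} and of McFeron and Sz\'ekelyhidi \cite{MS} on the positive mass theorem with corners, Shi and Tam \cite[Theorem 1.1]{ST} considered metrics $g_0\in W^{1,p}$, $p>n$, which are smooth outside a compact set $\Sigma$ of codimension at least two. This means that the $\e$-neighborhood $\Sigma(\e)$ has volume $O(\e^2)$. They proved that $g_0$ is Einstein outside $\Sigma$. If $g_0$ is Lipschitz, they also proved that it is smooth for some smooth structure. For $W^{1,p}$ metrics, Jiang, Sheng and Zhang \cite{JSZ1,JSZ2} relaxed the size condition to $\Hm^{n-p/(p-1)}(\Sigma)<\infty$. Lee and Liu \cite{LeeLiu} treated metrics with a Morrey bound on the gradient. For metrics which are merely continuous, Lee and Tam \cite{LT} proved the rigidity when $V(\Sigma(\e))=O(\e^{2+a})$ for some $a>0$. Under conditions of this kind Burkhardt-Guim \cite{BG} smoothed $L^\infty$ metrics close to the Euclidean one, and Antonelli and Sz\'ekelyhidi \cite{AS} proved that Einstein metrics extend smoothly.

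For general $L^\infty$ metrics, Schoen conjectured that submanifolds of codimension three are removable. Li and Mantoulidis \cite{LM} proved this for $n=3$, and Cecchini, Frenck and Zeidler \cite{CFZ} found counterexamples for $n\ge8$. On the torus, Bi and Zhu \cite[Theorem D]{BZ} showed that the scalar curvature cannot be nonnegative and somewhere positive if $\Sigma$ has Assouad codimension greater than $3-\frac2n$. See \cite{WWX,KWW} for closely related results.

These works leave two questions. Is continuity enough in codimension exactly two, as in the setting of Shi and Tam? And for a given modulus of continuity, how large may $\Sigma$ be?

By a {\it modulus} we mean a continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ which vanishes exactly at $0$. We write $g_0\in C^\omega$ if, locally in smooth charts, $|g_{0,ij}(x)-g_{0,ij}(y)|\le C\omega(|x-y|)$. Every continuous metric on $M$ lies in some $C^\omega$. We call $\omega$ {\it Dini} if $\int_0^1\omega(s)s^{-1}ds<\infty$. For $A>0$ put
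\begin{equation}\label{e-gauge}
\phi_A(r)=r^{n-2}\,\omega(r)\exp\Big(A\int_r^1\frac{\omega(s)}s\,ds\Big).
\end{equation}
For compact $\Sigma$, we write $\Hm^\phi(\Sigma)=0$ if for each $\eta>0$ one can cover $\Sigma$ by finitely many open balls of radii $r_i<\eta$ with $\sum\phi(r_i)<\eta$. Balls are taken in a smooth background metric.

\begin{thm}\label{t-main}
Suppose $\sigma=\sigma(M)\le0$. Let $g_0\in C^\omega$ be a metric of unit volume which is smooth and satisfies $\Sc_{g_0}\ge\sigma$ outside a compact set $\Sigma$. Assume that $\Hm^{\phi_A}(\Sigma)=0$ for every $A>0$. Then $\Ric(g_0)=\frac\sigma ng_0$ outside $\Sigma$.

Moreover, there are a smooth Einstein metric $G$ on $M$ and an isometry of metric spaces $\Phi:(M,d_G)\to(M,d_{g_0})$ which is a smooth Riemannian isometry over $M\setminus\Sigma$. If $\omega$ is Dini, then $\Phi$ is a $C^1$ diffeomorphism and $\Phi^*g_0=G$ on all of $M$.
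\end{thm}

Thus $g_0$ extends from $M\setminus\Sigma$ to a smooth Einstein metric in the smooth structure transported by $\Phi$.

\begin{cor}\label{c-main}
The assumption on $\Sigma$ in Theorem \ref{t-main} holds in each of the following cases.
\begin{enumerate}
\item[(i)] $g_0$ is continuous and $\Sigma$ has Hausdorff dimension less than $n-2$.
\item[(ii)] $\omega(r)=o(1/|\log r|)$ as $r\to0$, and $\Hm^{n-2}(\Sigma)<\infty$.
\item[(iii)] $\omega$ is Dini and $\Hm^\phi(\Sigma)=0$ for $\phi(r)=r^{n-2}\omega(r)$. In particular, this applies if $g_0\in C^{0,\a}$, $0<\a\le1$, and $\Hm^{n-2+\a}(\Sigma)=0$.
\end{enumerate}
\end{cor}

Each of (ii) and (iii) contains \cite[Theorem 1.1]{ST}, and gives its smoothness conclusion without the Lipschitz assumption. Case (i) replaces the Minkowski dimension in \cite{LT} by the Hausdorff dimension. No derivative of $g_0$ is assumed to be integrable. For $W^{1,p}$ metrics with $p<\infty$, the condition of \cite{JSZ1,JSZ2} allows larger sets than (iii) combined with the Sobolev embedding, so their result is not contained in ours.

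The remaining theorems show that the three cases are sharp. First, (i) fails at dimension $n-2$, even for the simplest singular set. So the Sobolev assumption of Shi and Tam cannot be reduced to continuity.

\begin{thm}\label{t-torus}
For every $n\ge3$ there is a continuous metric on $T^n$ which is smooth outside a linear subtorus $T^{n-2}$, and whose scalar curvature there is nonnegative and somewhere positive. It can be chosen arbitrarily $C^0$ close to a flat metric.
\end{thm}

It is well known that cone angles larger than $2\pi$ give $L^\infty$ examples in codimension two, see \cite{LM}. Such metrics are not continuous. Next, the $o$ in (ii) cannot be replaced by $O$.

\begin{thm}\label{t-cantor}
Let $M^n$, $n\ge3$, be any closed connected manifold. In each of the following cases there are a Cantor set $\Sigma\subset M$ and a metric $g$, smooth outside $\Sigma$, whose scalar curvature is nonnegative, somewhere zero and somewhere positive.
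\begin{enumerate}
\item[(a)] Given $q>0$, one can arrange that $g$ has modulus of continuity $O(1/|\log r|)$ and that $V(\Sigma(\e))=O(\e^2|\log\e|^{-q})$.
\item[(b)] Given $d>n-3+\frac2n$, one can arrange that $g$ is uniformly equivalent to a smooth metric and that $\Sigma$ has Assouad dimension, hence also Minkowski and Hausdorff dimension, less than $d$.
\end{enumerate}
\end{thm}

By (a), the exponential factor in \eqref{e-gauge} cannot be dropped, and no single value of $A$ suffices. By (b), the codimension $3-\frac2n$ of Bi and Zhu is optimal. They had suggested that it is the natural threshold, on the basis of a torical band with collapsed ends. Burkhardt-Guim \cite[Questions 1 and 2]{BG} asked, for $L^\infty$ metrics on $\R^n$, whether a set of zero $(n-2)$-dimensional Minkowski content can fail to be removable, and whether Hausdorff dimension can be used in her theorem. For continuous metrics on closed manifolds, Theorem \ref{t-cantor}(a) and Corollary \ref{c-approx} answer both questions affirmatively.

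Finally, for H\"older metrics the condition in (iii) characterizes the removable sets. This is the analogue of Carleson's theorem \cite{Carleson} on H\"older continuous harmonic functions.

\begin{thm}\label{t-holder}
Suppose $M$ has a smooth metric of unit volume with scalar curvature $\sigma(M)\le0$, for instance $M=T^n$. Let $0<\a<1$, and let $\Sigma\ne M$ be any compact set with $\Hm^{n-2+\a}(\Sigma)>0$. Then there is a $C^{0,\a}$ metric of unit volume which is smooth and has scalar curvature greater than $\sigma(M)$ outside $\Sigma$.
\end{thm}

We do not know the best modulus of continuity when $\Sigma$ is required to be a smooth submanifold of codimension two. We also do not decide the case of dimension exactly $n-3+\frac2n$ for $L^\infty$ metrics.

The examples come first: Theorem \ref{t-torus} is proved in section \ref{s-helix} and Theorem \ref{t-cantor} in section \ref{s-cantor}. Section \ref{s-gradient} contains estimates for the Ricci-DeTurck flow. In section \ref{s-approx} we show that the flow does not lose the lower bound on the scalar curvature. Theorem \ref{t-main}, Corollary \ref{c-main} and Theorem \ref{t-holder} are proved in section \ref{s-Einstein}. Throughout, $g_e$ is the Euclidean metric, and we use the formula
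\begin{equation}\label{e-conf}
\Sc_{w^{4/(n-2)}g}=w^{-\frac{n+2}{n-2}}\big(-a\Delta_gw+\Sc_gw\big),\qquad a=\frac{4(n-1)}{n-2}.
\end{equation}

\section{examples singular along a submanifold}\label{s-helix}

Let $X=\R^2\times(\R/2\pi\Z)$, with coordinates $(y,z)$, and let $r=|y|$. For $\mu,\rho>0$, the metric
$$
g_{\mu,\rho}=\Big(1+\mu\log\frac r\rho\Big)^4g_e
$$
is scalar flat near $r=\rho$. It is the field of a line of negative mass with density proportional to $\mu$. Moving towards the axis, the conformal factor shortens the $z$-circles. We compensate for this by coiling the axis into a helix, which spreads the mass over a longer curve. The net effect is to reproduce the same model at a smaller scale with a smaller $\mu$. Shortening a curve by a factor which varies slowly in $\log r$ is the idea behind the drawstrings of Kazaras and Xu \cite{KX}, see also \cite{LNN}. Recovering length by spiralling is familiar from Nash's $C^1$ embeddings.

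\begin{lma}\label{l-helix}
There are $\theta_0,C_0>0$ with the following property. Let $0<\theta\le\theta_0$ and $\lambda=\sqrt{1+\theta^2}$. Then there are a smooth flat metric $\hat g$ on $X$, a smooth function $\varphi$ on $\{r>0\}$, and constants $R\ge2$, $r_*>0$, $c\in\R$ such that:
\begin{enumerate}
\item[(i)] $|\hat g-g_e|\le C_0\theta$, $\hat g=g_e$ for $r\ge1$, and $\hat g=\lambda^2g_e$ at $r=0$;
\item[(ii)] $\Delta_{\hat g}\varphi\le0$, $\varphi=\log r$ for $r\ge R$, and $\varphi=\lambda^{-3/4}\log r-\sqrt r+c$ for $r\le r_*$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\gamma(z)=(\theta\cos z,\theta\sin z,z)$, so that $|\gamma'|=\lambda$. Let $Q(z)$ be the rotation taking $e_3$ to $\gamma'(z)/\lambda$ and fixing the line orthogonal to both. Then $Q-I$ and $Q'$ are $O(\theta)$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. Put
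$$
\Psi(y,z)=(y,z)+\chi(r)\big[\gamma(z)+\lambda Q(z)(y,0)-(y,z)\big].
$$
This map commutes with translation by $2\pi$ in $z$, and $D\Psi=I+O(\theta)$. So it is a diffeomorphism of $X$ if $\theta_0$ is small. On the axis, $\Psi=\gamma$ and $D\Psi=\lambda Q$. Hence $\hat g=\Psi^*g_e$ satisfies (i).

Let $\Gamma$ be the fundamental solution on $X$ with $\Delta\Gamma=2\pi\delta_0$ which satisfies $\Gamma(x)=-\frac1{2|x|}+O(1)$ near $0$ and $\Gamma=\frac1{2\pi}\log r+O(1)$ as $r\to\infty$. The function
$$
P(x)=\int_0^{2\pi}\Gamma\big(\Psi(x)-\gamma(z')\big)\,dz'
$$
is $\hat g$-harmonic on $\{r>0\}$, and $P=\log r+O(1)$ as $r\to\infty$. For $r$ and $|z-z'|$ small, Taylor's formula gives
$$
|\Psi(y,z)-\gamma(z')|^{-1}=\lambda^{-1}\big(r^2+(z-z')^2\big)^{-1/2}+O(1).
$$
Hence $P=\lambda^{-1}\log r+O(1)$ as $r\to0$.

Consider the functions
$$
\varphi_1=\log r,\qquad \varphi_2=\lambda^{1/8}P+c_2,\qquad \varphi_3=\lambda^{-3/4}\log r-\sqrt r+c.
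$$
The first is $\hat g$-harmonic for $r>1$. For the third, let $\bar g$ be a metric with $|\p^j(\bar g-\lambda^2g_e)|\le Cr^{1-j}$ for $j=0,1,2$. Then, for small $r$,
\begin{equation}\label{e-phi3}
\Delta_{\bar g}\varphi_3=-\frac1{4\lambda^2}r^{-3/2}+O(r^{-1}),\qquad \Sc_{\bar g}=O(r^{-1}).
\end{equation}
This applies to $\hat g$, so $\Delta_{\hat g}\varphi_3\le0$ on $\{r\le r_1\}$ for some $r_1<1$.

Choose $c_2$ so that $\varphi_2\le\varphi_1-1$ for $1\le r\le2$. Then choose $c$ so that $\varphi_3\ge\varphi_2+1$ for $r_1/2\le r\le r_1$. Since $\lambda^{1/8}>1$ and $\lambda^{-3/4}>\lambda^{-7/8}$, we have $\varphi_1-\varphi_2\to-\infty$ as $r\to\infty$, and $\varphi_3-\varphi_2\to-\infty$ as $r\to0$.

Let $\kappa$ be smooth and convex with $\kappa(s)=|s|$ for $|s|\ge1$. The function $m(u,v)=\frac12(u+v-\kappa(u-v))$ is concave and nondecreasing in each variable, so it preserves superharmonicity. It equals $\min\{u,v\}$ when $|u-v|\ge1$. Define $\varphi$ to be $m(\varphi_1,\varphi_2)$ for $r\ge1$, $\varphi_2$ for $r_1\le r\le1$, and $m(\varphi_2,\varphi_3)$ for $r\le r_1$. Then (ii) holds.
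\end{proof}

\begin{lma}\label{l-step}
For $0<\theta\le\theta_0$ there is $\mu_0(\theta)>0$ with the following property. Let $0<\mu\le\mu_0(\theta)$ and $0<\rho\le1$, and put $\mu'=\lambda^{-1/4}\mu$. Then there are $0<\rho'\le\rho/2$ and a smooth metric $g$ on $\{\rho'\le r\le\rho\}\subset X$ such that:
\begin{enumerate}
\item[(i)] $\Sc_g\ge0$ and $|g-g_e|\le C_1\theta$, where $C_1$ is an absolute constant;
\item[(ii)] $g=g_{\mu,\rho}$ near $r=\rho$, and $g=g_{\mu',\rho'}$ near $r=\rho'$.
\end{enumerate}
\end{lma}

\begin{proof}
There is an integer $N$ with $R<N\rho\le2R$. We can pull metrics back by the covering $(y,z)\mapsto(Ny,Nz)$ of $X$ and divide by $N^2$. So it is enough to carry out the construction for $R<\rho\le2R$. Below, $C$ depends only on $\theta$, and $\mu$ is small depending on $\theta$.

Put $r_0=\mu^4<r_*$ and
$$
\wt g=\lambda^2g_e+\big(1-\chi(r/r_0)\big)(\hat g-\lambda^2g_e).
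$$
For $r\le r_0/2$ the function $\varphi$ is concave in $\log r$, with slope $\lambda^{-3/4}-\frac12\sqrt r$. Let $\xi(r)$ be smooth and nondecreasing, with $\xi=0$ for $r\le r_0/8$ and $\xi=1$ for $r\ge r_0/4$. Let $\wt\varphi=\varphi$ for $r\ge r_0/4$, and continue $\wt\varphi$ inwards as the radial function with slope $\lambda^{-3/4}-\frac12\xi\sqrt r$ in $\log r$. It is still concave in $\log r$ for $r\le r_0/2$. Set
$$
w=1+\mu(\wt\varphi-\log\rho),\qquad g=w^4\wt g.
$$

On $\{r_0/8\le r\le\rho\}$ we have $|w-1|\le C\mu|\log\mu|<1-\lambda^{-1/2}$. For $r\le r_0/8$, $w$ is affine in $\log r$ with slope $\mu\lambda^{-3/4}$. Hence $w=\lambda^{-1/2}$ at some $r=\rho'<r_0/8$. On $\{\rho'\le r\le\rho\}$ we then have $|w-1|\le1-\lambda^{-1/2}\le\theta^2$, and so $|g-g_e|\le C_1\theta$.

Near $r=\rho$ we have $g=g_{\mu,\rho}$. Near $r=\rho'$ we have $\wt g=\lambda^2g_e$ and
$$
w=\lambda^{-1/2}\Big(1+\lambda^{-1/4}\mu\log\frac r{\rho'}\Big),
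$$
so $g=g_{\mu',\rho'}$ there.

For $r\ge r_0$ and for $r\le r_0/2$, the metric $\wt g$ is flat and $w$ is superharmonic. For $r_0/2\le r\le r_0$, \eqref{e-phi3} applies to $\wt g$ with constants independent of $\mu$. It gives
$$
-8\Delta_{\wt g}w+\Sc_{\wt g}w\ge r^{-3/2}\big(2\lambda^{-2}\mu-C\sqrt r\big)>0,
$$
because $\sqrt r\le\mu^2$. By \eqref{e-conf}, $\Sc_g\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-torus}]
Taking products with flat tori, we may assume $n=3$. Let $T^3=(\R/2\pi\Z)^3$, and identify the tube $\{r\le2\}$ with the corresponding subset of $X$. Choose $\theta_0\ge\theta_1>\theta_2>\cdots\to0$ and $0<\mu\le\mu_0(\theta_1)$. Let $f$ be smooth and concave, with $f(s)=s$ near $0$ and $f$ constant for $s\ge\frac12$. Outside $\{r<1\}$ put
$$
g=\big(1+\mu f(\log r)\big)^4g_e,
$$
with the conformal factor extended as a constant beyond the tube. Then $\Sc_g\ge0$, $\Sc_g>0$ somewhere, and $g=g_{\mu,1}$ near $r=1$.

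Extend $g$ inwards by applying Lemma \ref{l-step} repeatedly with $\theta=\theta_1$. Each application multiplies $\mu$ by a fixed factor less than $1$. So after a finite positive number of steps we have $\mu\le\mu_0(\theta_2)$. Then continue with $\theta_2$ until $\mu\le\mu_0(\theta_3)$, and so on. The radii tend to $0$, so we obtain a smooth metric with $\Sc_g\ge0$ outside the circle $\{r=0\}$.

On the annuli built with $\theta_j$ we have $|g-g_e|\le C_1\theta_j$. Hence $g$ extends continuously by $g_e$ on the circle. It is as close to $g_e$ as we wish if $\theta_1$ and the initial $\mu$ are small.
\end{proof}

\section{examples singular on a Cantor set}\label{s-cantor}

We start from a conformal factor which vanishes on a Cantor set $K$ of positive capacity. The resulting metric degenerates on $K$, and in it $K$ is much smaller than before. We then change coordinates by a quasiconformal map which makes the metric nondegenerate. The relation between conformal weights and such maps goes back to David and Semmes \cite{DS}. Here the map is explicit.

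In this section $c,C>0$ and the constants in $\approx$ depend only on $n$, unless we say otherwise. If $B$ is a ball, $tB$ is the concentric ball with $t$ times the radius.

Let $0<\ell\le\frac18$, and let $p_1,\dots,p_N\in\overline B(0,\frac18)\subset\R^n$ have mutual distances at least $\ell$. Let $r_0\le\frac18$ and $r_{k+1}\le\ell r_k/10$. For a word $I$ of length $k$ in the letters $1,\dots,N$, define
$$
x_\emptyset=0,\qquad x_{Ii}=x_I+r_kp_i,\qquad B_I=\overline B(x_I,r_k).
$$
We call the words $Ii$ the children of $I$. The balls $4B_{Ii}$ are disjoint and lie in $\frac14B_I$. Put
$$
K=\bigcap_k\bigcup_{|I|=k}B_I,\qquad K_I=K\cap B_I,\qquad D_I=B_I\setminus\bigcup_i\operatorname{int}B_{Ii}.
$$
Then $K\cap4B_I=K_I\subset\frac14B_I$. We use two choices of parameters, one for each part of Theorem \ref{t-cantor}.

\begin{enumerate}
\item[({\bf a})] Fix a grid of points $p_i$ with $\ell\ge cN^{-1/n}$, where $N=N(n)$ is so large that $2N^{-1/(n-2)}\le\ell/10$. Given $b\ge1$, take $k_0\ge10b$ large, and put
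$$
\e_k=\frac b{k+k_0},\qquad r_0=\e_0,\qquad r_k^{n-2}=r_0^{n-2}N^{-k}\Big(1+\frac k{k_0}\Big)^{b+1}.
$$
Then $N^{-1}\le(r_{k+1}/r_k)^{n-2}\le2N^{-1}$.
\item[({\bf b})] Take $\ell$ small, and let $\{p_i\}$ be a maximal $\ell$-separated subset of the sphere $\{|p|=\frac18\}$, so that $N\approx\ell^{1-n}$. Put $r_k=\frac18(\ell/10)^k$ and $\e_k=1$.
\end{enumerate}

Let $\nu_I$ be the probability measure on $K_I$ which gives equal mass to the pieces of each generation. Put $U_I(x)=\int|x-y|^{2-n}d\nu_I(y)$. We claim that, with $k=|I|$,
\begin{equation}\label{e-pot}
U_I\le Cr_k^{2-n}/\e_k\ \text{ on }\R^n,\qquad U_I\ge c\,r_k^{2-n}/\e_k\ \text{ on }K_I.
\end{equation}
Indeed, in both cases $N^{-1}\sum_{j\ne i}|p_i-p_j|^{2-n}\approx1$ for each $i$. For $x\in K_I$, split the integral according to the generation at which $y$ separates from $x$. This gives $U_I(x)\approx\sum_{j\ge k}N^{k-j}r_j^{2-n}$. In case ({\bf a}) this sum is
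$$
r_k^{2-n}\sum_{j\ge k}\Big(\frac{k+k_0}{j+k_0}\Big)^{b+1}\approx r_k^{2-n}/\e_k.
$$
In case ({\bf b}) it is a geometric series with ratio at most $C\ell\le\frac12$. The upper bound off $K_I$ follows by comparison with a nearest point of $K_I$.

By \eqref{e-pot}, $K_I$ has Newtonian capacity at least $c\e_kr_k^{n-2}$. Since $\sum\e_k=\infty$, Wiener's criterion \cite{Landkof} shows that each point of $K$ is regular for the Dirichlet problem in the complement of $K$.

\begin{lma}\label{l-global}
Let $M^n$ be closed and connected. There are a smooth metric $h$ on $M$ and finitely many disjoint balls, each homothetic to $B(0,1)\subset\R^n$, with the following property. Let $K'$ be the union of the corresponding copies of $K$. Then there is a continuous function $w\ge0$ on $M$ which vanishes exactly on $K'$ and is smooth elsewhere, and which solves
$$
-a\Delta_hw+\Sc_hw=f\quad\text{on }M\setminus K'.
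$$
Here $f\ge0$ is smooth, vanishes on the balls, and is not identically zero.
\end{lma}

\begin{proof}
Take a smooth metric $h_0$ and a maximal $4s$-separated set $\{q_j\}$, with $s$ small. In normal coordinates at $q_j$ we have $h_0=g_e+O(|x|^2)$. With $\chi$ as in section \ref{s-helix}, replace $h_0$ on $\{|x|\le2s\}$ by $g_e+(1-\chi(|x|/2s))(h_0-g_e)$. The new metric $h$ is Euclidean on each $\{|x|\le s\}$. It is equivalent to $h_0$ and has bounded curvature, uniformly in $s$.

The balls $B(q_j,4s)$ cover $M$ with bounded multiplicity, and $K$ has positive capacity. So the Poincar\'e inequality for functions vanishing on a set of positive capacity \cite{Mazya} gives
$$
\int_Mu^2\le C's^2\int_M|\nabla u|^2\qquad\text{for }u\in W^{1,2}_0(M\setminus K'),
$$
with $C'$ independent of $s$. Thus $-a\Delta_h+\Sc_h$ is coercive on $W_0^{1,2}(M\setminus K')$ for small $s$. Choose $f$ as in the statement and solve the equation in this space. Testing with the negative part of $w$ shows that $w\ge0$. Since $M\setminus K'$ is connected, $w>0$ there by the strong maximum principle. Near $K'$ the equation is Laplace's equation, and all points of $K'$ are regular. So $w$ extends continuously by zero.
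\end{proof}

We now work in one of these balls, identified with $B(0,1)$. There $w$ is harmonic off $K$ and subharmonic in the whole ball. Put $m_I=\max_{B_I}w$, which is attained on $\p B_I\subset D_I$. Multiplying $w$ by a constant, assume $m_\emptyset=1$. The next lemma is the usual decay estimate behind Wiener's criterion.

\begin{lma}\label{l-decay}
Let $\overline B(x,4s)\subset B(0,1)$. Suppose $K\cap\overline B(x,s)$ carries a probability measure $\nu$ whose potential $U=\int|\cdot-y|^{2-n}d\nu(y)$ is at most $s^{2-n}/\e$. Then
$$
\max_{\overline B(x,s)}w\le(1-c\e)\max_{\overline B(x,4s)}w.
$$
\end{lma}

\begin{proof}
The function $\psi=\e(s^{n-2}U-3^{2-n})$ is harmonic off $K$. It is at most $1$ everywhere, and at most $0$ on $\p B(x,4s)$. By the maximum principle, $w\le(1-\psi)\max_{\overline B(x,4s)}w$ on $B(x,4s)$. On $\overline B(x,s)$ we have $\psi\ge(2^{2-n}-3^{2-n})\e$.
\end{proof}

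\begin{lma}\label{l-a}
In case {\rm({\bf a})}, if $k_0/b$ is large enough, there is a finite measure $\mu$ on $K$ such that for $|I|=k$:
\begin{enumerate}
\item[(i)] $m_I\le(1+k/k_0)^{-cb}$;
\item[(ii)] $\mu(K_I)\approx\e_kr_k^{n-2}m_I$;
\item[(iii)] $|w-m_I|+r_k|\nabla w|\le C\e_km_I$ on $D_I$.
\end{enumerate}
\end{lma}

\begin{proof}
Lemma \ref{l-decay} with $s=r_k/4$ and \eqref{e-pot} give $m_{Ii}\le(1-c\e_k)m_I$. This proves (i).

Let $\mu$ be the Riesz measure of $w$, normalized so that
$$
H_I(x)=w(x)+\int_{K_I}|x-y|^{2-n}d\mu(y)
$$
is harmonic in the interior of $4B_I$. The function $H_\emptyset$ is harmonic in all of $B(0,1)$. Since $H_I>0$, Harnack's inequality gives $H_I\approx H_I(x_I)$ on $B_I$. Integrate against $\nu_I$, and use $w=0$ on $K$ and \eqref{e-pot}:
$$
H_I(x_I)\approx\int_{K_I}U_I\,d\mu\approx\mu(K_I)\,r_k^{2-n}/\e_k.
$$
From $w\le H_I$ we get $m_I\le CH_I(x_I)$. The mean value property on $\p B_I$ gives
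$$
H_I(x_I)\le m_I+C\mu(K_I)r_k^{2-n}\le m_I+C\e_kH_I(x_I).
$$
As $\e_k\le b/k_0$ is small, $H_I(x_I)\approx m_I$. This proves (ii).

Let $I_0=\emptyset,I_1,\dots,I_k=I$ be the initial segments of $I$, and let $x\in D_I$. The set $K_{I_j}\setminus K_{I_{j+1}}$, $j<k$, is at distance at least $cr_j$ from $x$. The set $K_I$ is at distance at least $cr_k$ from $x$. Also $|\nabla H_\emptyset(x)|\le CH_\emptyset(0)\le C\e_0m_\emptyset/r_0$. Differentiating the formula for $H_\emptyset$ and using (ii), we get
$$
|\nabla w(x)|\le C\sum_{j=0}^k\frac{\e_jm_{I_j}}{r_j}.
$$
Assume inductively that $m_{I_{j+1}}\ge\frac12m_{I_j}$ for $j<k$. Since $\e_j\le2\e_{j+1}$ and $r_{j+1}\le r_j/10$, the $j$-th term is at most $(2/5)^{k-j}$ times the last one. So $|\nabla w|\le C\e_km_I/r_k$ on $D_I$. Any two points of $D_I$ are joined in $D_I$ by a path of length at most $Cr_k$, and (iii) follows. As $\p B_{Ii}\subset D_I$, we get $m_{Ii}\ge(1-C\e_k)m_I\ge\frac12m_I$. This closes the induction.
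\end{proof}

\begin{lma}\label{l-b}
In case {\rm({\bf b})}, $m_{Ii}\le C\ell\,m_I$ for all $I$ and $i$.
\end{lma}

\begin{proof}
Translate and rescale so that $B_I=\overline B(0,1)$. Let $m$ be the maximum of $w$ on $\{|x|\le\frac18\}$. It is attained at a point $x_*$ with $|x_*|=\frac18$. Comparison with a radial harmonic function gives
$$
w(x)\le m+m_I\,\frac{8^{n-2}-|x|^{2-n}}{8^{n-2}-1}\qquad\text{for }\tfrac18\le|x|\le1.
$$
Hence $w\le m+C\ell m_I$ on $\{|x|\le\frac18+8\ell\}$, a set which contains every $B_{Ii}$.

Some $p_i$ is within $\ell$ of $x_*$. Then $K_{Ii}\subset\overline B(x_*,2\ell)$, and $U_{Ii}\le C\ell^{2-n}$ by \eqref{e-pot}. Lemma \ref{l-decay} with $s=2\ell$ gives $m\le(1-c)(m+C\ell m_I)$. Therefore $m\le C\ell m_I$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-cantor}]
In this proof, constants may depend on all the parameters of $K$, but not on $I$. The set $D_I$ is connected and at distance at least $cr_k$ from $K$. So Harnack's inequality gives $w\approx m_I$ on $D_I$. Put $s_I=m_I^{2/(n-2)}$. For a child $J$ of $I$ put $t_J=s_J/s_I$, so that $c\le t_J\le1$.

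{\it Step 1: change of coordinates.} Let $\zeta$ be smooth and nonincreasing, with $\zeta=1$ on $[0,2]$ and $\zeta=0$ on $[3,\infty)$. For $k\ge1$, let $F_k$ be the identity outside the balls $3B_J$, $|J|=k$. On each of these balls put
$$
F_k(x)=x_J+t_J^{\,\zeta(|x-x_J|/r_k)}(x-x_J).
$$
This is a diffeomorphism. It preserves $3B_J$, and on $2B_J$ it is the dilation by $t_J$ about $x_J$.

By induction, for $|I|=k$ the map $F_1\circ\cdots\circ F_k$ coincides on $2B_I$ with a homothety $\Lambda_I$ of ratio $s_I$. Let $\Lambda_\emptyset$ be the identity. The ball $B_I'=\Lambda_I(B_I)$ has radius
$$
\rho_I=r_ks_I.
$$
The balls $B_I'$ are nested like the $B_I$, and those of one generation are disjoint. For a child $J$ of $I$ we have $c\le\rho_J/\rho_I\le\frac1{10}$.

The maps $F_j$ with $j>k$ preserve $\frac14B_I$, and are the identity on $2B_I\setminus\frac14B_I$. Hence $F=\lim_kF_1\circ\cdots\circ F_k$ is a homeomorphism with $F(B_I)=B_I'$. It is the identity outside $\frac14B_\emptyset$, and $F=\Lambda_I\circ F_{k+1}$ near $D_I$. In particular, $F$ is a diffeomorphism from the complement of $K$ to the complement of $\Sigma=F(K)$. Since $\Sigma\cap2B_I'\subset\frac14B_I'$ for every $I$, we have
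\begin{equation}\label{e-dist}
\dist(\cdot,\Sigma)\approx\rho_I\quad\text{on }F(D_I).
\end{equation}

Carry this out in each of the balls of Lemma \ref{l-global}, and let $g=F_*(w^{4/(n-2)}h)$, with the original $w$ of that lemma. By \eqref{e-conf}, outside the singular set $\Sc_g$ is nonnegative, vanishes in the balls, and is positive somewhere. It remains to study $g$ in one ball, where we may ignore a constant factor. For $x\in D_I$, the matrix of $g$ at $F(x)$ is
\begin{equation}\label{e-matrix}
\Big(\frac{w(x)}{m_I}\Big)^{\frac4{n-2}}\big(DF_{k+1}(x)\,DF_{k+1}(x)^T\big)^{-1}.
\end{equation}
So $g$ is uniformly equivalent to $g_e$. We set $g=g_e$ on $\Sigma$.

{\it Step 2: proof of} (b). By Lemma \ref{l-b}, for a child $J$ of $I$,
$$
\rho_J\le\tau\rho_I,\qquad\tau=C(n)\,\ell^{\frac n{n-2}}.
$$
For small $\eta$, let $\mathcal F_\eta$ be the family of words $I$ such that $\rho_I\le\eta$ while the parent of $I$ has radius greater than $\eta$. The balls $B_I'$, $I\in\mathcal F_\eta$, are disjoint, cover $\Sigma$, and have radii $\approx\eta$. So a ball of radius $\eta$ meets a bounded number of them. Each $\Sigma\cap B_I'$ is covered by $N^j$ balls of radius $\tau^j\eta$, for every $j$. Hence the Assouad dimension of $\Sigma$ is at most $\log N/\log(1/\tau)$. As $\ell\to0$, this tends to
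$$
\frac{(n-1)(n-2)}n=n-3+\frac2n.
$$

{\it Step 3: proof of} (a). By Lemma \ref{l-a}(iii), $1-t_J\le C\e_k$ for each child $J$ of $I$. Thus $|DF_{k+1}-I|+r_k|D^2F_{k+1}|\le C\e_k$. By \eqref{e-matrix},
\begin{equation}\label{e-gest}
|g-g_e|+\rho_I|\p g|\le C\e_k\quad\text{on }F(D_I).
\end{equation}
Write $\delta(x)=\dist(x,\Sigma)$. We have $k+k_0\approx|\log\rho_I|$. So \eqref{e-dist} and \eqref{e-gest} give $|g-g_e|+\delta|\p g|\le C/|\log\delta|$ near $\Sigma$.

Let $x,y$ be near $\Sigma$. If $|x-y|\ge\delta(x)/2$, then $\delta(x),\delta(y)\le3|x-y|$, and we use the bound on $g-g_e$. Otherwise we use the bound on $\p g$ along the segment, and the fact that $s|\log s|$ is increasing for small $s$. In both cases
$$
|g(x)-g(y)|\le\frac C{|\log|x-y||}.
$$

Finally, by Lemma \ref{l-a}(i) and (ii),
\begin{equation}\label{e-size}
\rho_I^{n-2}=r_k^{n-2}m_I^2\le C\mu(K_I)\,m_I/\e_k\le C(k+k_0)^{1-c_nb}\mu(K_I),
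\end{equation}
where $c_n>0$ depends only on $n$. The sets $K_I$, $I\in\mathcal F_\eta$, partition $K$, and for these words $k+k_0\approx|\log\eta|$. Summing \eqref{e-size} shows that $\mathcal F_\eta$ has at most $C\eta^{2-n}|\log\eta|^{1-c_nb}$ elements. Hence
$$
V(\Sigma(\eta))\le C\eta^2|\log\eta|^{1-c_nb}.
$$
Choose $b$ with $c_nb\ge q+1$.
\end{proof}

\begin{remark}
In case (a), \eqref{e-gest} and \eqref{e-size} give
$$
\int_{B_\emptyset\setminus\Sigma}|\p g|^2\le C\sum_k(k+k_0)^{-1-c_nb}<\infty.
$$
Since $\Hm^{n-2}(\Sigma)=0$, it follows that $g\in C^0\cap W^{1,2}$ and that $\Sigma$ has zero $W^{1,2}$ capacity. The distributional scalar curvature of Lee and LeFloch \cite{LL} is the divergence of an $L^2$ field plus an $L^1$ function. Cutting test functions off near $\Sigma$ therefore shows that it is nonnegative on all of $M$. So nonnegative distributional scalar curvature does not force a $C^0\cap W^{1,2}$ metric on $T^n$ to be flat. Compare \cite{LS}, where $W^{1,p}$ with $p>2$ is assumed.
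\end{remark}

\section{derivative estimates for the $h$-flow}\label{s-gradient}

Let $h$ be a smooth metric on the closed manifold $M$, with connection $\wn$ and Christoffel symbols $\wt\Gamma$. Norms and balls refer to $h$. The {\it $h$-flow}, or Ricci-DeTurck flow, is
\begin{equation}\label{e-flow}
\p_tg=-2\Ric(g)+\mathcal L_Wg,\qquad W^k=g^{ij}\big(\Gamma_{ij}^k-\wt\Gamma_{ij}^k\big).
\end{equation}
Put $\Box=\p_t-g^{ij}\wn_i\wn_j$. On functions, $\Box=\p_t-\Delta_g-W$. The scalar curvature and the volume form satisfy
\begin{equation}\label{e-evol}
\Box\Sc=2|\Ric|_g^2,\qquad\p_t\,dv_g=(-\Sc+\operatorname{div}_gW)\,dv_g.
\end{equation}
The flow itself has the form (see \cite{Simon} or \cite[section 3]{ST})
\begin{equation}\label{e-form}
\Box g=g^{-1}*g^{-1}*\wn g*\wn g+g^{-1}*g*\mathrm{Rm}(h).
\end{equation}
We use Simon's existence theorem \cite{Simon} in the following form, see \cite[Theorem 2.1 and Proposition 2.3]{LT}.

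\begin{thm}[Simon]\label{t-Simon}
Let $g_0$ be a continuous metric on $M$ which is smooth outside a compact set $\Sigma$, and let $\e>0$. There are a smooth metric $h$, a time $T\in(0,1]$, and a smooth solution $g(t)$ of \eqref{e-flow} on $M\times(0,T]$ such that:
\begin{enumerate}
\item[(i)] $g(t)\to g_0$ in $C^0(M)$ and in $C^\infty_{\rm loc}(M\setminus\Sigma)$ as $t\to0$;
\item[(ii)] $|g(t)-h|\le\e$;
\item[(iii)] $|\wn^kg(t)|\le C_kt^{-k/2}$ for every $k\ge1$.
\end{enumerate}
\end{thm}

We fix such a flow, with $\e$ small depending only on $n$. From now on constants may depend on $g_0$, $\omega$ and the flow.

\begin{lma}\label{l-gradient}
If $g_0\in C^\omega$, then
$$
\sqrt t\,|\wn g(t)|+t\,|\wn^2g(t)|\le C\omega(\sqrt t)\quad\text{on }M\times(0,T].
$$
\end{lma}

\begin{proof}
By Theorem \ref{t-Simon}(iii), it is enough to prove the estimate at $t=r^2$ for small $r$. Concavity gives $r\le C\omega(r)$. Mollify $g_0$ at scale $r$, using a fixed atlas and partition of unity. This gives a smooth tensor $\bar g$ with
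$$
|\bar g-g_0|\le C\omega(r),\qquad|\wn^k\bar g|\le C_k\,\omega(r)r^{-k}\quad(k\ge1).
$$
Put $u=g(t)-\bar g$. Then $|u|\le3\e$ if $r$ is small. By \eqref{e-form},
$$
|\Box u|\le c_n|\wn u|^2+C\omega(r)r^{-2}.
$$
If $6c_n\e\le1$ and $g^{-1}\ge\frac12h^{-1}$, we get
$$
\Box|u|^2\le-|\wn u|^2+2|u||\Box u|\le r^{-2}|u|^2+C\omega(r)^2r^{-2}.
$$
By the maximum principle and Theorem \ref{t-Simon}(i), $|u|\le C\omega(r)$ on $M\times(0,r^2]$.

Now write \eqref{e-form} as the linear system $\Box u=E*\wn u+E'$, where $E=g^{-1}*g^{-1}*\wn g$ and
$$
E'=E*\wn\bar g+g^{ij}\wn_i\wn_j\bar g+g^{-1}*g*\mathrm{Rm}(h).
$$
Rescale a cylinder $B(x,r)\times[r^2/2,r^2]$ to unit size. By Theorem \ref{t-Simon}(iii) and the equation, $g^{-1}$ and $rE$ are then bounded in $C^1$, and $r^2E'$ has $C^1$ norm at most $C\omega(r)$. The interior Schauder estimate gives $r|\wn u|+r^2|\wn^2u|\le C\omega(r)$ at $(x,r^2)$. The same bound holds for $\bar g$, and the lemma follows.
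\end{proof}

\section{approximation by smooth metrics}\label{s-approx}

Let $\Sc(t)$ be the scalar curvature of $g(t)$. The arguments in \cite{MS,ST,LT} estimate the $L^1$ norm of the negative part of $\Sc(t)$ at one small time. This involves $\Sigma$ at the single scale $\sqrt t$, and so leads to Minkowski conditions. We attach a barrier to each ball of an arbitrary covering, and start the $L^1$ estimate for that barrier at its own time. The covering argument is in the spirit of \cite{Carleson}.

Fix $\sigma\in\R$ and put $v=\sigma-\Sc(t)$. By \eqref{e-evol} and Lemma \ref{l-gradient}, there is $C_1$ with
\begin{equation}\label{e-v}
\Box v\le0,\qquad|v|+|\Sc(t)|\le C_1\frac{\omega(\sqrt t)}t.
\end{equation}

\begin{lma}\label{l-barrier}
Let $A=2C_1$. For $p\in M$ and small $r>0$ there is a continuous function $\beta\ge0$ on $M\times(0,T]$, smooth for $t\le r^2$ and for $t\ge r^2$, such that:
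\begin{enumerate}
\item[(i)] $\beta\ge v$ on $B(p,r)\times(0,r^2]$;
\item[(ii)] $\Box\beta\ge0$ at every point where $\beta<v$, the time derivative being taken from the left;
\item[(iii)] $\int_M\beta\,dv_{g(t)}\le C\phi_A(r)$ for $r^2\le t\le T$, with $C$ independent of $p$ and $r$.
\end{enumerate}
\end{lma}

\begin{proof}
Let $\iota$ be the injectivity radius of $h$ and let $r<\iota/8$. Let $\varrho$ be a smooth truncation of the distance from $p$. It equals this distance on $B(p,\iota/2)$, lies between $\iota/2$ and $\iota$ elsewhere, and satisfies $|\wn\varrho|+\varrho|\wn^2\varrho|\le C$. Let $\xi\ge0$ be smooth, with $\xi=0$ on $[0,1]$ and $\xi(s)=s$ for $s\ge2$. Then $D=r^2\xi(\varrho/r)^2$ is smooth, vanishes on $B(p,r)$, and satisfies
$$
|\wn D|^2\le CD,\qquad|\wn^2D|\le C,\qquad D+r^2\ge c\big(d_h(p,\cdot)^2+r^2\big).
$$
For $b=t^{n-1}(D+t)^{-n}$ we compute
\begin{align*}
\frac{\Box b}b&=\frac{n-1}t-\frac n{D+t}+\frac{n\,g^{ij}\wn_i\wn_jD}{D+t}-\frac{n(n+1)|\nabla D|_g^2}{(D+t)^2}\\
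&\ge\frac{n-1}t-\frac C{D+t}.
\end{align*}
So there is $L\ge1$, independent of $p$ and $r$, such that $\Box b\ge0$ where $D+t\ge Lt$. Where $D+t\le Lt$ we have $b\ge L^{-n}/t$.

Put $\beta=C_1L^n\omega(r)\,b$ for $t\le r^2$. For $t\ge r^2$, continue $\beta$ as the solution of $\Box\beta=0$. If $t\le r^2$ and $D+t\le Lt$, then $\beta\ge C_1\omega(r)/t\ge v$ by \eqref{e-v}. This proves (i) and (ii).

At $t=r^2$,
$$
\int_M\beta\,dv_{g(t)}\le C\omega(r)\,r^{2n-2}\int_M\big(d_h(p,\cdot)^2+r^2\big)^{-n}dv_h\le C\omega(r)r^{n-2}.
$$
For $t\ge r^2$, \eqref{e-evol} and \eqref{e-v} give
$$
\frac d{dt}\int_M\beta\,dv_{g(t)}=-\int_M\Sc(t)\beta\,dv_{g(t)}\le C_1\frac{\omega(\sqrt t)}t\int_M\beta\,dv_{g(t)}.
$$
Since $\int_{r^2}^1\omega(\sqrt t)t^{-1}dt=2\int_r^1\omega(s)s^{-1}ds$, we obtain (iii).
\end{proof}

\begin{prop}\label{p-lower}
Suppose $g_0\in C^\omega$ is smooth with $\Sc_{g_0}\ge\sigma$ outside $\Sigma$, and $\Hm^{\phi_A}(\Sigma)=0$ for every $A>0$. Then $\Sc(t)\ge\sigma$ on $M\times(0,T]$.
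\end{prop}

\begin{proof}
Fix $t_0\in(0,T]$ and a small $\eta<\sqrt{t_0}$. With $A=2C_1$, cover $\Sigma$ by finitely many open balls $B(p_i,r_i)$ with $r_i<\eta$ and $\sum\phi_A(r_i)<\eta$. Let $\beta_i$ be the barriers of Lemma \ref{l-barrier}. For $\delta>0$ put
$$
f=v-\sum_i\beta_i-\delta(1+t).
$$
We claim that $f<0$ on $M\times(0,T]$.

On the union of the balls, $f<0$ for $t\le\min r_i^2$, by Lemma \ref{l-barrier}(i). The complement of this union is a compact subset of $M\setminus\Sigma$. On it, $v$ converges uniformly to $\sigma-\Sc_{g_0}\le0$ as $t\to0$. So $f<0$ on all of $M$ for small $t$.

If the claim fails, there are a first time $t_1>0$ and a point $x_1$ with $f(x_1,t_1)=0$. At this point $\Box f\ge0$, with the time derivative taken from the left. On the other hand, $v>\sum_j\beta_j\ge\beta_i$ there for every $i$. By Lemma \ref{l-barrier}(ii), $\Box\beta_i\ge0$ there for every $i$. Hence $\Box f\le-\delta$, a contradiction.

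Letting $\delta\to0$, we get $v\le\sum\beta_i$. By Lemma \ref{l-barrier}(iii),
$$
\int_M\max\{v,0\}\,dv_{g(t_0)}\le C\sum_i\phi_A(r_i)\le C\eta.
$$
Now let $\eta\to0$.
\end{proof}

The metrics $g(t)$ give the following approximation result, in which the sign of $\sigma(M)$ plays no role.

\begin{cor}\label{c-approx}
Let $M$ be any closed manifold, and let $g_0$, $\Sigma$ and $\sigma\in\R$ be as in Proposition \ref{p-lower}. Then $g_0$ is the limit, in $C^0(M)$ and in $C^\infty_{\rm loc}(M\setminus\Sigma)$, of smooth metrics with scalar curvature at least $\sigma$.
\end{cor}

\section{singular metrics attaining the Yamabe invariant}\label{s-Einstein}

With Proposition \ref{p-lower} in hand, the proof of Theorem \ref{t-main} follows the argument of Lee and Tam \cite[section 4]{LT}.

\begin{proof}[Proof of Theorem \ref{t-main}]
Let $g(t)$ be the flow of section \ref{s-gradient}, and put $\kappa(t)=1-\frac2n\sigma t$. By Proposition \ref{p-lower}, $\Sc(t)\ge\sigma$. Apply the maximum principle to $\Box\Sc\ge\frac2n\Sc^2$, starting from times which tend to $0$. This gives $\Sc(t)\ge\sigma/\kappa(t)$.

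The volume $V(t)$ of $g(t)$ tends to $1$ as $t\to0$, and $V'\le-\sigma V/\kappa$. So $V\le\kappa^{n/2}$. Since $\sigma\le0$,
$$
\Sc(t)\,V(t)^{2/n}\ge\frac\sigma{\kappa(t)}V(t)^{2/n}\ge\sigma.
$$
By the smooth rigidity theorem recalled in the introduction, $g(t)$ is Einstein and equality holds. Thus $\Ric(g(t))=\frac\sigma{n\kappa(t)}g(t)$. Letting $t\to0$ gives $\Ric(g_0)=\frac\sigma ng_0$ outside $\Sigma$.

By \eqref{e-flow}, $\hat g(t)=g(t)/\kappa(t)$ satisfies $\p_t\hat g=\mathcal L_W\hat g$. Define diffeomorphisms $\Phi_t$ by $\p_t\Phi_t=-W(\Phi_t,t)$ and $\Phi_T=\mathrm{id}$. Then $\Phi_t^*\hat g(t)=\hat g(T)=:G$, a smooth Einstein metric.

Since $|W|\le Ct^{-1/2}$, the maps $\Phi_t$ converge uniformly as $t\to0$ to a surjective map $\Phi$. Since $\hat g(t)\to g_0$ uniformly, $d_{g_0}(\Phi(x),\Phi(y))=d_G(x,y)$ for all $x,y$. Over $M\setminus\Sigma$ both metrics are smooth, so $\Phi$ is a smooth isometry there by the Myers--Steenrod theorem.

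Suppose that $\omega$ is Dini. By Lemma \ref{l-gradient}, $|\wn W|\le C\omega(\sqrt t)/t$, which is integrable at $t=0$. In local coordinates $\p_tD\Phi_t=-DW\cdot D\Phi_t$, so $D\Phi_t$ converges uniformly. Hence $\Phi$ is $C^1$ and $\Phi^*g_0=G$ everywhere. In particular, $\Phi$ is a $C^1$ diffeomorphism.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c-main}]
Fix $A>0$.

(i) Choose a modulus $\omega$ with $g_0\in C^\omega$. Since $\omega(s)\to0$ as $s\to0$, for each $\delta>0$ we have $\phi_A(r)\le C_\delta r^{n-2-\delta}$. Take $\delta<n-2-\dim_{\Hm}\Sigma$.

(ii) We have $A\omega(s)\le1/|\log s|$ for small $s$. So the exponential in \eqref{e-gauge} is $O(|\log r|)$, and $\phi_A(r)=o(r^{n-2})$. Thus $\Hm^{n-2}(\Sigma)<\infty$ implies $\Hm^{\phi_A}(\Sigma)=0$.

(iii) The exponential in \eqref{e-gauge} is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-holder}]
Let $G$ be a smooth metric of unit volume with $\Sc_G=\sigma=\sigma(M)\le0$. By Frostman's lemma \cite{Carleson}, $\Sigma$ carries a probability measure $\mu$ with $\mu(B(x,r))\le Cr^{n-2+\a}$. Solve
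$$
-a\Delta_G\psi-\frac{4\sigma}{n-2}\psi=1-\mu,\qquad\int_M\psi\,dv_G=0.
$$
This is possible because the right side has integral zero and $\sigma\le0$. The solution is smooth outside $\Sigma$.

The Green's function of the operator is $O(d^{2-n})$ and its gradient is $O(d^{1-n})$, where $d$ is the distance. So if $d(x,x')=\delta$,
\begin{align*}
|\psi(x)-\psi(x')|&\le C\sup_p\int_{B(p,3\delta)}d(p,y)^{2-n}d\mu(y)+C\delta\int_{M\setminus B(x,2\delta)}d(x,y)^{1-n}d\mu(y)\\
&\le C\delta^\a.
\end{align*}
Thus $\psi\in C^{0,\a}$. For small $\e>0$ put $g=(1+\e\psi)^{4/(n-2)}G$. By \eqref{e-conf}, outside $\Sigma$,
$$
\Sc_g=(1+\e\psi)^{-\frac{n+2}{n-2}}\Big(\e+\sigma\Big(1+\frac{n+2}{n-2}\e\psi\Big)\Big)=\sigma+\e+O(\e^2),
$$
uniformly. Also $V(M,g)=1+O(\e^2)$. After rescaling to unit volume, the scalar curvature is at least $\sigma+\e/2$ outside $\Sigma$, provided $\e$ is small.
\end{proof}

\end{document}
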